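# A short proof of the characterization of α-diperfect odd antiholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Paula Silva, Nunes da Silva and Lee disproved a conjecture of Berge by determining which super-orientations of the complement of an odd cycle have a path partition orthogonal to a given maximum stable set. We give a short direct proof of their theorem that uses no outside results.

## 1. The theorem

All paths in digraphs are directed. Two vertices are *adjacent* if at least one arc joins them, and cliques and stable sets refer to this adjacency. A *super-orientation* of a graph replaces each edge by one or both of the two possible arcs.

A partition of the vertex set into paths is *orthogonal* to a stable set $S$ if every path contains exactly one vertex of $S$. A digraph is *α-diperfect* if, in each induced subdigraph, every maximum stable set has an orthogonal path partition. Berge [1] conjectured that the only minimal obstructions are certain orientations of odd cycles of length at least five, the *anti-directed odd cycles*.

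Throughout, $n=2k\ge4$, and $D$ is a super-orientation of the complement of the odd cycle $(0,1,\dots,n,0)$. Thus
$$x\text{ and }y\text{ are adjacent}\iff 2\le|x-y|\le n-1 .$$
Call $D$ *monotone* if all its arcs $x\to y$ satisfy $x<y$, or all satisfy $x>y$. The first of these two digraphs is denoted by $\vec D_{2k+1}$. The second is isomorphic to it by $x\mapsto n-x$.

**Theorem** (de Paula Silva, Nunes da Silva and Lee [2, Theorem 2.4]). *$D$ has a path partition orthogonal to $\{0,n\}$ if and only if $D$ is not monotone.*

In [2] the exception is worded as "isomorphic to $\vec D_{2k+1}$", where the isomorphism must be understood to preserve $\{0,n\}$. Section 3 checks that this is the same as being monotone, and also derives the statement without labels.

### The previous proof and what is new

The only earlier proof I know is the one in [2]. (See [3] for a recent account of the subject.) Its hard direction is an induction on $k$. The base case uses Berge's characterization of α-diperfect super-orientations of odd cycles. The inductive step applies a reduction lemma and its mirror image to two smaller antiholes and matches their orientations. Five edges remain, and each is settled with its own explicit path partition.

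The new ingredient here is observation $(*)$ below: $D$ splits in $n$ ways into a clique and a clique minus one edge, and in the second part no path can join the ends of the missing edge. This one observation forces the direction of every arc. It removes the need for Berge's theorem, the smaller antiholes, the reduction lemmas and the five cases.

Two ingredients are not new. The easy direction is the counting argument of [2]. Vertex insertion, also used in [2], is the standard proof of Rédei's theorem [4]. Both are proved below.

## 2. The proof

**Insertion.** *If a vertex $v$ outside a path $P$ is adjacent to every vertex of $P$, then there is a path with vertex set $V(P)\cup\{v\}$.*

Indeed, put $v$ just before the first vertex $w$ of $P$ with $v\to w$, or at the end if there is no such $w$. In particular, every nonempty clique is spanned by a path.

**Proof of the Theorem.** Suppose $D$ is monotone. In any partition into two paths, one path has at least $k+1$ vertices. Its labels move in one direction in steps of at least $2$, so its ends are $0$ and $n$. Hence the partition is not orthogonal to $\{0,n\}$.

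Conversely, suppose $D$ has no path partition orthogonal to $\{0,n\}$. For $0\le i<n$, split $\{0,\dots,n\}$ into
$$X_i=\{\dots,i-4,\,i-2,\,i,\ i+1,\,i+3,\,i+5,\dots\},\qquad Y_i=\{\dots,i-3,\,i-1,\ i+2,\,i+4,\dots\}.$$
Since $n$ is even, each part contains exactly one of $0$ and $n$. So $Y_i$ is a clique, and the only non-adjacent pair in $X_i$ is $\{i,i+1\}$. It follows that
$$\text{no path inside }X_i\text{ contains both }i\text{ and }i+1.\tag{$*$}$$
Otherwise insertion would extend that path to span $X_i$, and together with a path spanning $Y_i$ it would form an orthogonal partition.

*Short arcs.* Reversing all arcs if necessary, assume $0\to2$. Suppose $i\to i+2$ and $i+3\le n$. Then $i\to i+3$, since otherwise the path $i+3\to i\to i+2$ violates $(*)$ in $X_{i+2}$. Next, $i+1\to i+3$, since otherwise the path $i\to i+3\to i+1$ violates $(*)$ in $X_i$. Taking $i=0,1,\dots,n-3$ in turn, we obtain
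$$x\to y\quad\text{whenever } y-x\in\{2,3\}.\tag{$**$}$$

*No decreasing arc.* Suppose $b\to a$ with $a<b$. As $0$ and $n$ are non-adjacent, $a>0$ or $b<n$. We may assume $a>0$, because renaming each $x$ as $n-x$ and reversing all arcs exchanges these two possibilities while preserving our hypothesis and $(**)$.

Choose $i\in\{a-1,a\}$ with $b-i$ odd, and write $\{i,i+1\}=\{a,c\}$. Since $b\ge a+2$, we have $b\ge i+3$. By $(**)$,
$$c\to i+3\to i+5\to\cdots\to b\to a$$
is a path; when $b=i+3$ it is just $c\to b\to a$. It lies inside $X_i$ and has ends $i$ and $i+1$, contradicting $(*)$. So every arc is increasing, and $D$ is monotone. ∎

The proof covers digons as well: $(**)$ asserts only that certain arcs are present, and the last step excludes every decreasing arc, whatever its length.

## 3. The unlabelled statement and Berge's conjecture

An isomorphism from $D$ to $\vec D_{2k+1}$ is an automorphism of the cycle $(0,1,\dots,n,0)$. If it preserves $\{0,n\}$, it is the identity or $x\mapsto n-x$. So an isomorphism preserving $\{0,n\}$ exists exactly when $D$ is monotone.

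The requirement that $\{0,n\}$ be preserved cannot be dropped. In $\vec D_{2k+1}$, the paths $(0,2,\dots,n)$ and $(1,3,\dots,n-1)$ form a partition orthogonal to $\{0,1\}$, so a rotated copy has a partition orthogonal to $\{0,n\}$. For arbitrary isomorphisms, the statement is as follows.

**Corollary** ([2]). *$D$ is α-diperfect if and only if it is not isomorphic to $\vec D_{2k+1}$. For every $k\ge3$, the digraph $\vec D_{2k+1}$ is a counterexample to Berge's conjecture.*

**Proof.** Let $H$ be a nonempty proper induced subdigraph of $D$. A proper induced subgraph of a cycle is bipartite, so $V(H)$ can be partitioned into at most two cliques. If $V(H)$ is a clique, a spanning path is orthogonal to every maximum stable set. Otherwise every maximum stable set has one vertex in each of the two cliques, and we take a spanning path of each.

So only the maximum stable sets of $D$ itself matter. These are the edges of the cycle $(0,1,\dots,n,0)$, and a rotation of the labels takes any one of them to $\{0,n\}$. By the Theorem, one of them lacks an orthogonal path partition exactly when $D\cong\vec D_{2k+1}$.

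Finally, an induced cycle of length at least five cannot be covered by two cliques, so it would have to be all of $D$. For $k\ge3$ this is impossible, since every vertex has $2k-2>2$ neighbours. Thus $\vec D_{2k+1}$ has no induced anti-directed odd cycle, yet is not α-diperfect. ∎
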